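# Local moves do not connect equivalent linear structural equation models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of traversing the graphs that are equivalent to a given linear structural equation model with correlated errors. Equivalent directed acyclic graphs, and equivalent maximal ancestral graphs, can be transformed into each other one edge at a time. We show that no such transformational characterization exists for bow-free acyclic graphs, even if the intermediate graphs may contain bows and cycles. As preparation, we derive a rule by which a set of nodes exchanges its parents for its siblings, and show that no equivalent graph can carry out this exchange in part. This yields three results. First, there are equivalent bow-free acyclic graphs on $n$ nodes such that every sequence of equivalent graphs joining them has a step that changes $(1-o(1))\binom n2$ pairs of nodes. Second, in graphs of bounded degree a step changing linearly many pairs can be necessary. Third, the same obstruction can separate a graph from all representations of a submodel with one parameter fewer.

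## 1 Introduction

Suppose we have found a causal graph that fits our data and want to know which of its causal claims the data support. To answer this we must inspect all graphs that fit equally well, that is, its equivalence class. For directed acyclic graphs this can be done locally. Chickering (1995) showed that any two equivalent graphs are connected by reversals of single edges, with every intermediate graph in the class. Such a result is called a *transformational characterization*. Its extension to nested models, conjectured by Meek (1997) and proved by Chickering (2002), underlies greedy equivalence search.

Analogous results exist in several settings with latent variables. Tian (2005) and Zhang and Spirtes (2005) connect Markov equivalent maximal ancestral graphs by single edge replacements. Dai et al. (2026) characterize and traverse the equivalence classes of linear non-Gaussian models. Two limitations are also known. Desjardins (1998) showed that single edge operations do not generate all latent variable models with the same conditional independences. In graphs with feedback, it can be necessary to reverse a whole directed cycle (Richardson, 1996; Ghassami et al., 2020).

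For linear models with correlated errors, equivalence depends on constraints beyond conditional independence and is much less well understood (Drton, 2018). Rules for generating equivalent models go back to Stelzl (1986) and Lee and Hershberger (1990). Recent work concentrates on bow-free acyclic graphs, whose parameters are generically identifiable (Brito and Pearl, 2002). Nowzohour et al. (2017) give necessary conditions and sufficient conditions for equivalence and leave a characterization as an open problem. In its absence, they approximate the class by a greedy search and use the result to bound total effects. Van Ommen and Mooij (2017) give a sufficient rule that passes through non-identifiable graphs by adding and deleting edges. Améndola et al. (2020) extend a sufficient condition to cyclic graphs, and van Ommen (2024) gives a randomized polynomial-time test for two given bow-free acyclic graphs. These results leave open whether some set of local moves generates the whole class.

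In this paper we settle this question in the negative. We first derive an equivalence in which a set of nodes exchanges its parents for its siblings. We then show that such exchanges can be linked so that every equivalent mixed graph performs all of them or none.

From this we obtain three results. The first is an equivalence class that consists of two parts, which disagree on almost every pair of nodes. In one part almost every pair is joined by a direct effect, and in the other almost no pair is causally related. The size of the step needed to cross between them is asymptotically the largest possible. The second is a version with bounded degree. The third is an equally strong failure of the analogue of Meek's conjecture. All three allow arbitrary mixed graphs as intermediate steps. The proofs are in the Appendix.

## 2 Preliminaries

*Graphs:* A mixed graph has directed edges ($\to$) and bidirected edges ($\leftrightarrow$) between distinct nodes. A pair may carry several edges, and directed cycles are allowed. The graph is *bow-free acyclic* if it has no directed cycle and each pair carries at most one edge. Nodes joined by a bidirected edge are *siblings*. Every node counts as its own ancestor, and a set is *ancestral* if it contains the ancestors of its members. We write $\mathrm{pa}(x)$ for the parents of $x$ and $G[A]$ for the subgraph induced by $A$. The *distance* $\delta(G,G')$ is the number of pairs of nodes whose edges differ between $G$ and $G'$.

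*Linear structural equation model:* Given a mixed graph $G$, let

$$X_y=\sum_{x\in \mathrm{pa}(y)}\lambda_{xy}X_x+\epsilon_y ,$$

where $I-\Lambda$ is invertible and $\Omega=\mathrm{cov}(\epsilon)$ is positive definite, with $\omega_{xy}=0$ for distinct nodes that are not siblings. The model $\mathcal M(G)$ is the set of resulting covariance matrices $\Sigma=(I-\Lambda)^{-\top}\Omega(I-\Lambda)^{-1}$.

*Equivalence:* Let $\mathcal I(G)$ be the ideal of polynomials in $\Sigma$ that vanish on $\mathcal M(G)$. We call $G$ and $G'$ *equivalent* if $\mathcal I(G)=\mathcal I(G')$. This is the algebraic equivalence of van Ommen and Mooij (2017). It is implied by equality of the Euclidean closures of the two models. The graphs we construct have equal closures, so our results on equivalence classes hold under either definition.

*Treks:* A trek between $x$ and $y$ consists of two directed walks, possibly of length zero, that end at $x$ and $y$ and start at the same node or at two siblings. We call $x$ and $y$ *correlated in $G$* if such a trek exists. By the trek rule (e.g. Sullivant et al., 2010), this holds if and only if $\sigma_{xy}\notin\mathcal I(G)$. Equivalent graphs therefore have the same correlated pairs.

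*Residuals:* For a linear combination $Y$ of the variables, $Y_{.A}$ denotes its residual in the population least squares regression on $X_A$. We write $X_{x.A}$ for $(X_x)_{.A}$.

*Partial orders:* A *lower set* contains all predecessors of its members, and an *upper set* contains all their successors. The *principal upper set* of $x$ is $\{y:x\preceq y\}$.

## 3 Exchanging parents and siblings

We begin with an example that shows the mechanism.

**Example 3.1 (An exchange on five nodes).** Consider the edges

$$u\leftrightarrow r\leftrightarrow l\leftrightarrow v,\qquad l\to u,\quad d\to u,\qquad r\to v,\quad d\to v .$$

Complete the graph either with $l\to d\leftrightarrow r$ or with $l\leftrightarrow d\leftarrow r$, and let $F_{xy}=\mathrm{cov}(X_{x.l},X_{y.r})$.

In the first graph $X_{d.l}$ is the error of $d$ and identifies $\lambda_{dv}=F_{dv}/F_{dd}$. In the second, $X_{d.r}$ is the error of $d$ and identifies $\lambda_{du}=F_{ud}/F_{dd}$. In both, the requirement that the errors of $u$ and $v$ be uncorrelated becomes

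$$F_{uv}F_{dd}=F_{ud}F_{dv}.$$

Changing only one of the two edges destroys this constraint. Take unit error variances. If both edges at $d$ are bidirected, give a small value $t$ to the edges of $u\leftrightarrow r\leftrightarrow d\leftrightarrow l\leftrightarrow v$ and zero to the others. Then $F_{uv}=0$ but $F_{ud}=F_{dv}=-t^2$. If both are directed, give the value $t$ to the edges of $u\leftrightarrow r\leftrightarrow l\leftrightarrow v$ and $l\to d\leftarrow r$. Then $F_{uv}=0$ but $F_{ud}=F_{dv}=-t^3$.

The example does not exclude a detour through other equivalent graphs. We now replace $l$, $r$ and $d$ by sets, link several exchanges, and add nodes that exclude all detours.

**Definition 3.2.** Let $B_1$ and $B_2$ be bow-free acyclic graphs on a node set $N$ with the same adjacencies. Suppose that their directed edges together generate a partial order $\preceq$. For $j=1,\dots,k$, let $L_j,R_j,U_j$ be three disjoint non-empty subsets of $N$. We call these data an *exchange system* if the following hold.

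- **(a)** For every node, the nodes that are distinct from it and not adjacent to it form a lower set.
- **(b)** $L_j$ and $R_j$ are lower sets, and each node in either set is adjacent to a node in the other.
- **(c)** In $B_1$, the nodes of $U_j$ have all their parents and none of their siblings in $L_j$. In $B_2$, they have all their parents and none of their siblings in $R_j$.
- **(d)** Some $c_j\in U_j$ is adjacent to all other nodes of $U_j$ and to no node of $L_j\cup R_j$.
- **(e)** Every non-minimal node lies in some $U_j$. Every non-minimal node of $L_j\cup R_j$ lies in some $U_i$ with $i<j$. For $j>1$, the set $U_{j-1}\cap U_j$ contains a non-minimal node.

Condition (c) describes the exchange. Condition (d) ties together the nodes of one exchange, and Condition (e) ties each exchange to the next. Since $L_j$ and $R_j$ are disjoint lower sets, all edges between them are bidirected in both graphs.

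**Definition 3.3.** The *completions* $G_1,G_2$ of an exchange system are obtained from $B_1,B_2$ in three steps.

1. For each $j$, add a node $u_j$ with parents $L_j\cup U_j$ and a node $v_j$ with parents $R_j\cup U_j$. Extend $\preceq$ using these edges. The nodes present at this point are the *main nodes*, denoted $V_0$.
2. Say that main nodes $x$ and $y$ *touch* if there are $x'\preceq x$ and $y'\preceq y$ in $N$ that are equal or adjacent. Add a bidirected edge between any two distinct touching nodes that are not yet adjacent, except for the pairs $\{u_j,v_j\}$. Call the resulting graphs $H_1,H_2$.
3. Choose a list of upper sets of $V_0$ that is *separating*: whenever $x\not\preceq y$, some listed set contains $x$ but not $y$. For each entry $T$ of the list, add nodes $s_T,s_T'$, the edge $s_T'\leftrightarrow s_T$, and the edges $s_T\leftrightarrow x$ for all $x\in T$.

By Condition (a), two nodes of $N$ touch only if they are equal or adjacent. Step 2 therefore adds no edge within $N$. The completions are bow-free acyclic and differ only within $N$.

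**Theorem 3.4.** *Let $G_1,G_2$ be the completions of an exchange system. There is a polynomial $g$ with $g(I)\ne0$ such that $\mathcal M(G_1)$ and $\mathcal M(G_2)$ coincide on $\{\Sigma:g(\Sigma)\neq0\}$. In particular, the two models have the same Euclidean closure and the graphs are equivalent.*

The next theorem shows that nothing lies between the two graphs.

**Theorem 3.5.** *Let $G_1,G_2$ be the completions of an exchange system, and let $K$ be any mixed graph equivalent to them. Then $N$ is ancestral in $K$, and $K[N]=B_1$ or $K[N]=B_2$.*

The idea of the proof is as follows. The nodes added in Step 3 force all directed edges of $K$ into main nodes to respect $\preceq$. We then subtract from $X_{u_j}$ and $X_{v_j}$ the contributions of their parents in $U_j$, and track which errors enter the resulting residuals. Subtracting edge contributions is the auxiliary variable device of Chen et al. (2016), and Henckel et al. (2024) combine it with such an analysis of residuals. Here it isolates the error covariance of $U_j$. Varying that covariance splits the constraint for $\{u_j,v_j\}$ into two factors, one for each side of the exchange.

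## 4 Equivalence classes that local moves cannot connect

### 4.1 Almost all pairs must change at once

**Example 4.1 (Layered system).** Let $W_0,\dots,W_k$ be disjoint non-empty sets, called layers. The set $N$ consists of the layers and the nodes $q_1,\dots,q_k$, $c_1,\dots,c_k$, $l,r,d$. The adjacencies are as follows.

- The layers and the nodes $q_j$ together form a clique.
- The nodes $l,r,d$ form a triangle.
- Each $c_j$ is adjacent to $d$ and to $W_j\cup\dots\cup W_k$.

For $j=1,\dots,k$ let

$$L_j=W_0\cup\dots\cup W_{j-1}\cup\{q_1,\dots,q_{j-1},l\},\qquad R_j=\{q_j,r\},\qquad U_j=W_j\cup\{c_j,d\}.$$

The parent sets are given in the table. All other nodes have no parents, and all other edges are bidirected.

| | parents of $w\in W_j$, $j\ge1$ | parents of $d$ |
|---|---|---|
| $B_1$ | $L_j\setminus\{l\}$ | $l$ |
| $B_2$ | $q_j$ | $r$ |

Thus two nodes in different layers are joined by a directed edge in $B_1$ and by a bidirected edge in $B_2$.

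Completing this system with a short separating list gives our main result.

**Theorem 4.2.** *For every sufficiently large $n$ there are equivalent bow-free acyclic graphs $G_1,G_2$ on $n$ nodes and a set $P$ of pairs of nodes, with*

$$|P|=\binom n2-O\{n^{3/2}(\log n)^{1/2}\},$$

*such that every mixed graph equivalent to them is of one of the following two kinds.*

1. *Every pair in $P$ carries exactly one edge, and it is directed as in $G_1$.*
2. *Every pair in $P$ carries exactly one edge, it is bidirected, and neither node is an ancestor of the other.*

*The graph $G_1$ is of the first kind and $G_2$ is of the second. Hence every sequence of equivalent mixed graphs from $G_1$ to $G_2$ contains two consecutive graphs at distance at least $|P|$.*

No distance exceeds $\binom n2$, so the leading term is optimal. The theorem rules out every collection of equivalence-preserving moves that change at most a fixed fraction, smaller than one, of the pairs. This holds however the conditions for applying a move are formulated.

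**Remark 4.3 (Causal conclusions).** Consider a procedure that starts at $G_1$ and explores its class by steps of distance less than $|P|$. Even with an exact equivalence test, it visits only graphs of the first kind. These all induce $B_1$ on the ancestral set $N$. They therefore agree on the total effect for every pair in $P$, and these effects are generically non-zero. The procedure would report them as determined by the data. In the equivalent graph $G_2$ they are all zero.

### 4.2 Graphs of bounded degree

The obstruction does not depend on the graphs being dense.

**Example 4.4 (Chain system).** Take disjoint triangles $\{l_i,r_i,d_i\}$ for $i=0,\dots,k$, each with $l_i\leftrightarrow r_i$. Add nodes $c_j$ with $d_{j-1}\leftrightarrow c_j\leftrightarrow d_j$ for $j=1,\dots,k$. Let $B_1$ contain $l_i\to d_i\leftrightarrow r_i$ and let $B_2$ contain $l_i\leftrightarrow d_i\leftarrow r_i$ for all $i$. Set

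$$L_j=\{l_{j-1},l_j\},\qquad R_j=\{r_{j-1},r_j\},\qquad U_j=\{d_{j-1},c_j,d_j\}.$$

**Theorem 4.5.** *For every $n=18k+9$ with $k\ge1$, there are equivalent bow-free acyclic graphs on $n$ nodes, of degree at most $90$, such that every sequence of equivalent mixed graphs joining them contains two consecutive graphs at distance greater than $n/9$.*

The two graphs have $O(n)$ edges, so the order of this bound is also optimal.

### 4.3 Nested models

For directed acyclic graphs, one can pass from a graph to any graph of a submodel by reversing and deleting single edges, without enlarging the model at any step (Chickering, 2002). Theorem 4.2 already refutes the analogous statement in our setting. For model selection, however, it would be enough to reach *some* graph that represents the submodel. This fails as well.

**Theorem 4.6.** *Let $G_1,G_2$ and $P$ be as constructed for Theorem 4.2. There is a graph $G^*$, obtained from $G_2$ by deleting one edge, with the following property. Every sequence of mixed graphs $G_1=K_0,K_1,\dots,K_m$ with*

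$$\mathcal I(K_0)\subseteq\mathcal I(K_1)\subseteq\dots\subseteq\mathcal I(K_m)=\mathcal I(G^*)$$

*satisfies $\delta(K_{i-1},K_i)\ge|P|$ for some $i$.*

## 5 Discussion

Our results are compatible with the transformational characterization of maximal ancestral graphs, because the constraint behind an exchange is not a conditional independence. In Example 3.1, the nodes $u$ and $v$ are not adjacent but cannot be m-separated. Methods that use constraints of this kind need non-local moves if they are to explore whole equivalence classes.

We close with three questions that we do not settle. The first is to find a graphical criterion that decides whether two given bow-free acyclic graphs are equivalent. The second is whether single edge changes, together with a suitably general exchange rule, generate all equivalent bow-free acyclic graphs. The third concerns exact equality of the sets $\mathcal M(G)$, which is the definition used by Nowzohour et al. (2017). Theorem 3.4 gives equality only outside a null set of each model, so our results do not cover that finer relation.

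## References

Améndola, C., Dettling, P., Drton, M., Onori, F. and Wu, J. (2020). Structure learning for cyclic linear causal models. *Proc. UAI*.

Brito, C. and Pearl, J. (2002). A new identification condition for recursive models with correlated errors. *Struct. Equ. Model.* 9, 459–474.

Chen, B., Pearl, J. and Bareinboim, E. (2016). Incorporating knowledge into structural equation models using auxiliary variables. *Proc. IJCAI*.

Chickering, D. M. (1995). A transformational characterization of equivalent Bayesian network structures. *Proc. UAI*.

Chickering, D. M. (2002). Optimal structure identification with greedy search. *J. Mach. Learn. Res.* 3, 507–554.

Dai, H., Albrecht, I., Spirtes, P. and Zhang, K. (2026). Distributional equivalence in linear non-Gaussian latent-variable cyclic causal models: characterization and learning. arXiv:2603.04780.

Desjardins, B. (1998). On the semi-Markov equivalence of causal models. *Proc. UAI*.

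Drton, M. (2018). Algebraic problems in structural equation modeling. *Adv. Stud. Pure Math.* 77, 35–86.

Ghassami, A., Yang, A., Kiyavash, N. and Zhang, K. (2020). Characterizing distribution equivalence and structure learning for cyclic and acyclic directed graphs. *Proc. ICML*.

Henckel, L., Buttenschön, M. and Maathuis, M. H. (2024). Graphical tools for selecting conditional instrumental sets. *Biometrika* 111; arXiv:2208.03697.

Lee, S. and Hershberger, S. (1990). A simple rule for generating equivalent models in covariance structure modeling. *Multivar. Behav. Res.* 25, 313–334.

Meek, C. (1997). *Graphical Models: Selecting Causal and Statistical Models*. PhD thesis, Carnegie Mellon University.

Nowzohour, C., Maathuis, M. H., Evans, R. J. and Bühlmann, P. (2017). Distributional equivalence and structure learning for bow-free acyclic path diagrams. *Electron. J. Stat.* 11, 5342–5374.

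Richardson, T. (1996). A polynomial-time algorithm for deciding Markov equivalence of directed cyclic graphical models. *Proc. UAI*.

Stelzl, I. (1986). Changing a causal hypothesis without changing the fit: some rules for generating equivalent path models. *Multivar. Behav. Res.* 21, 309–331.

Sullivant, S., Talaska, K. and Draisma, J. (2010). Trek separation for Gaussian graphical models. *Ann. Statist.* 38, 1665–1685.

Tian, J. (2005). Generating Markov equivalent maximal ancestral graphs by single edge replacement. *Proc. UAI*.

van Ommen, T. (2024). Efficiently deciding algebraic equivalence of bow-free acyclic path diagrams. *Proc. UAI*.

van Ommen, T. and Mooij, J. M. (2017). Algebraic equivalence of linear structural equation models. *Proc. UAI*.

Zhang, J. and Spirtes, P. (2005). A transformational characterization of Markov equivalence for directed acyclic graphs with latent variables. *Proc. UAI*.

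## Appendix A. Preparatory facts

*Error systems:* Let $G$ be acyclic and let $X$ have positive definite covariance matrix $\Sigma$. By definition, $\Sigma\in\mathcal M(G)$ if and only if there are variables $e_x\in X_x+\mathrm{span}(X_{\mathrm{pa}(x)})$ such that $e_x$ and $e_y$ are uncorrelated whenever $x\ne y$ are not siblings. We call these an *error system*. If $A$ is ancestral, then $e_A$ and $X_A$ span the same space.

*Ancestral margins:* If $A$ is ancestral in a mixed graph $G$, the equations for $X_A$ involve only $X_A$ and $\epsilon_A$. Hence $\mathcal M(G[A])$ is the set of $A\times A$ blocks of matrices in $\mathcal M(G)$.

*Transfer of identities:* Let $G$ and $G'$ be equivalent and let $\varphi,\psi$ be polynomials in $\Sigma$. If $\varphi/\psi$ vanishes on $\mathcal M(G)$ wherever $\psi\neq0$, then $\varphi\psi\in\mathcal I(G)=\mathcal I(G')$. The same identity therefore holds on $\mathcal M(G')$ wherever $\psi\ne0$.

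*The constraint of an exchange:* Fix $j$ and write $L,R,U,u,v$ for $L_j,R_j,U_j,u_j,v_j$. For linear combinations $Y,Z$ of the variables, define

$$f(Y,Z)=\mathrm{cov}(Y_{.L},Z_{.R}),\qquad F_{xy}=f(X_x,X_y),\qquad 
D_j=\det\begin{pmatrix}F_{uv}&F_{uU}\\ F_{Uv}&F_{UU}\end{pmatrix}.$$

The form $f$ is bilinear but in general not symmetric. The $F_{xy}$ are rational functions of $\Sigma$ that are defined at all positive definite matrices.

## Appendix B. Proofs for Section 3

### B.1 Proof of Theorem 3.4

We first consider $H_1$ and $H_2$. Let $\Sigma$ be positive definite, with $F_{UU}$ invertible for every $j$. We claim that, for either $i$, we have $\Sigma\in\mathcal M(H_i)$ if and only if

$$\sigma_{xy}=0\ \text{ whenever $x$ and $y$ do not touch},\qquad D_1=\dots=D_k=0. \tag{1}$$

Equal or adjacent main nodes touch, and if two nodes touch then so do their successors. The ends of a trek therefore touch, so the first condition in (1) is necessary. Assume that it holds.

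If $x$ and $y$ do not touch, then neither do any of their ancestors. Hence $e_x$ and $e_y$ are uncorrelated for every choice of coefficients. The remaining requirements on an error system concern pairs of a parent and its child, and the pairs $\{u_j,v_j\}$.

Take $i=1$. A minimal node has $e_x=X_x$, and every other node of $N$ lies in some $U_j$. Let $z\in U=U_j$. The set $L$ is ancestral and contains all parents and no siblings of $z$. Any error system therefore has $e_z=X_{z.L}$.

This choice is also admissible. The nodes of $L\setminus\mathrm{pa}(z)$ are not adjacent to $z$, so they touch neither $z$ nor its parents. Thus $X_{z.L}=X_{z.\mathrm{pa}(z)}$, which does not depend on $j$. This variable is uncorrelated with $e_p$ for every parent $p$, because $e_p\in\mathrm{span}(X_L)$.

Next, $e_u$ must be uncorrelated with $e_L$, and $e_v$ with $e_R$. These requirements are equivalent to

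$$e_u=(X_u-a^\top X_U)_{.L},\qquad e_v=(X_v-b^\top X_U)_{.R}$$

for some vectors $a,b$. Both variables must also be uncorrelated with $e_U=X_{U.L}$. For $e_u$ this has a unique solution $a$, since $\mathrm{cov}(X_{U.L})$ is positive definite. For $e_v$ it means $F_{UU}b=F_{Uv}$, which also has a unique solution. With these values,

$$\mathrm{cov}(e_u,e_v)=F_{uv}-F_{uU}b-a^\top(F_{Uv}-F_{UU}b)=D_j/\det F_{UU}.$$

This proves the claim for $i=1$. For $i=2$ we interchange $L$ with $R$ and $u$ with $v$. This transposes $F$ and leaves $D_j$ unchanged, so the claim follows in the same way.

Now consider the nodes added in Step 3, which have no parents. The complement of an upper set is ancestral in both graphs. The requirement that $X_{s_T}$ be uncorrelated with $e_{V_0\setminus T}$ thus says that $\sigma_{s_Tx}=0$ for $x\in V_0\setminus T$. Similarly, $X_{s_T'}$ must be uncorrelated with $X_{V_0}$, and non-adjacent added nodes must be uncorrelated with each other. These conditions are the same for $G_1$ and $G_2$.

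Let $g$ be the product over $j$ of $\det F_{UU}$, multiplied by principal minors of $\Sigma$ so as to clear denominators. We have shown that the two models agree where $g\ne0$. Since $g(I)\neq0$, the composition of $g$ with either parametrization is a non-zero polynomial. The set where $g\neq0$ is therefore dense in each model, and the closures coincide. ∎

The same density argument shows that $H_1$ and $H_2$ are equivalent, and that each $D_j$ vanishes on all of $\mathcal M(H_1)$.

### B.2 Proof of Theorem 3.5

In $G_1$, the node $s_T'$ is correlated with $s_T$ and with no main node. Since $T$ is an upper set, $s_T$ is correlated with a main node $x$ if and only if $x\in T$. The same holds in $K$, and the list is separating, so Lemma B.1 applies.

It follows that $V_0$ and $N$ are ancestral in $K$, and that every directed edge of $H=K[V_0]$ respects $\preceq$. Taking ancestral margins shows that $H$ is equivalent to $H_1$. Lemma B.2 now gives the result. ∎

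**Lemma B.1.** *Let $K$ be a mixed graph on the nodes of $G_1$. Suppose that each $s'_T$ is correlated in $K$ with $s_T$ and with no main node. Suppose also that for all main nodes $x\not\preceq y$, some node is correlated with $x$ but not with $y$. Then every ancestor in $K$ of a main node $y$ is a main node $x\preceq y$.*

*Proof.* Let $x$ be an ancestor of $y$. A trek ending at $x$ extends to a trek ending at $y$, so every node correlated with $x$ is correlated with $y$. The node $s_T'$ is correlated with itself and with $s_T$, but not with $y$. Hence $x$ is a main node, and the second assumption gives $x\preceq y$. ∎

**Lemma B.2.** *Let $H$ be a mixed graph on $V_0$ that is equivalent to $H_1$, and suppose that $x\prec y$ for every edge $x\to y$ of $H$. Then $H[N]=B_1$ or $H[N]=B_2$.*

*Proof.* Say that index $j$ has *type $L$* if, in $H$, the nodes of $U_j$ have all their parents and none of their siblings in $L_j$. Define *type $R$* in the same way.

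We show by induction that every index has one of the two types. By Condition (e), a node of $L_j\cup R_j$ is either minimal or lies in some $U_i$ with $i<j$. In the first case it has no parents in $H$. In the second, index $i$ has a type, and $L_i$ and $R_i$ are ancestral in $H$. In both cases the node is not a sibling of any of its ancestors. Lemma B.3 then shows that $j$ has a type.

Suppose that $j$ has type $L$, and let $z\in U_j$. Then $\epsilon_z=X_{z.L_j}$ in $H$, exactly as in $H_1$. Each coefficient $\lambda_{xz}$ is thus the same rational function of $\Sigma$ in both graphs. It vanishes on the model if and only if the edge $x\to z$ is absent. By transfer of identities, $z$ has the same parents in $H$ as in $B_1$. If $j$ has type $R$, then $z$ likewise has the same parents in $H$ as in $B_2$.

A non-minimal node of $U_{j-1}\cap U_j$ has different parents in $B_1$ and $B_2$, because $L_j$ and $R_j$ are disjoint. Consecutive indices therefore have the same type.

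Suppose that all indices have type $L$. Then for each $x\in N$, the error $\epsilon_x$ is the same regression residual in $H$ as in $H_1$. Each $\omega_{xy}$ with $x,y\in N$ is therefore also the same rational function of $\Sigma$. Hence $H[N]$ and $B_1$ have the same bidirected edges, and $H[N]=B_1$. If all indices have type $R$, the same argument gives $H[N]=B_2$. ∎

**Lemma B.3.** *Let $H$ be as in Lemma B.2 and fix $j$. Suppose that no node of $L_j\cup R_j$ is a sibling of one of its ancestors in $H$. Then $j$ has type $L$ or type $R$.*

*Proof.* We drop the index $j$. Unless stated otherwise, parents, errors and parameters are those of $H$. Since $H$ respects $\preceq$, we have the following:

- the sets $L$ and $R$ are ancestral;
- the parents of $U$ lie in $L\cup R$;
- the parents of $u$ and $v$ lie in $L\cup R\cup U$;
- by Conditions (c) and (d), the node $c$ has no parents.

*Step 1: $H$ contains $c\leftrightarrow z$ for every $z\in U\setminus\{c\}$.* These two nodes are adjacent in $H_1$, so $H$ has a trek between them. The node $c$ has no parents and is not an ancestor of $z$. The trek therefore begins with an edge $c\leftrightarrow x$, where $x$ is an ancestor of $z$. If $x\ne z$, then $x\in L\cup R$. By Conditions (a) and (d), $x$ does not touch $c$, so these nodes are not correlated. This is a contradiction, and hence $x=z$.

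*Step 2: the constraint splits.* Define

$$\tilde X_u=X_u-\sum_{z\in U}\lambda_{zu}X_z,\qquad \tilde X_v=X_v-\sum_{z\in U}\lambda_{zv}X_z,$$

and, for $z\in U$,

$$h=f(\tilde X_u,\tilde X_v),\qquad \xi_z=f(\tilde X_u,X_z),\qquad \eta_z=f(X_z,\tilde X_v).$$

By transfer of identities, $D$ vanishes on $\mathcal M(H)$. Row and column operations give

$$0=D=\det\begin{pmatrix}h&\xi^\top\\ \eta&F_{UU}\end{pmatrix}. \tag{2}$$

The variables $\tilde X_u$ and $\tilde X_v$ do not involve $\epsilon_U$. Each $X_z$ with $z\in U$ equals $\epsilon_z$ plus a linear combination of $\epsilon_{L\cup R}$. Taking residuals on $X_L$ or $X_R$ subtracts further combinations of $\epsilon_{L\cup R}$, whose coefficients do not involve $\Omega_{UU}$. Consequently $h$, $\xi$, $\eta$ and $F_{UU}-\Omega_{UU}$ do not depend on $\Omega_{UU}$.

Fix the parameters. Let $\Theta$ be a positive definite $U\times U$ matrix whose off-diagonal entries vanish outside row and column $c$. By Step 1, replacing $\Omega_{UU}$ with $\Omega_{UU}+\tau\Theta$ gives valid parameters for every $\tau>0$. For large $\tau$, Equation (2) becomes

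$$h=\xi^\top(F_{UU}+\tau\Theta)^{-1}\eta .$$

Letting $\tau\to\infty$ gives $h=0$. Multiplying by $\tau$ and letting $\tau\to\infty$ again gives $\xi^\top\Theta^{-1}\eta=0$. We differentiate this identity with respect to $\theta_{cc}$ and obtain

$$(\Theta^{-1}\xi)_c\,(\Theta^{-1}\eta)_c=0 .$$

Choose $\Theta$ with unit diagonal and $\theta_{cz}=t_z$ for $z\ne c$. Row $c$ of $\Theta^{-1}$ is then a positive multiple of $(1,-t)$. For all small vectors $t$ we therefore have

$$\Big(\xi_c-\sum_{z\ne c}t_z\xi_z\Big)\Big(\eta_c-\sum_{z\ne c}t_z\eta_z\Big)=0 .$$

Hence $\xi=0$ or $\eta=0$ at the chosen parameters. All products $\xi_z\eta_{z'}$ thus vanish identically. The entries are rational functions of the parameters, so $\xi\equiv0$ or $\eta\equiv0$.

*Step 3: $\eta\equiv0$ implies type $L$.* Let $Y=(\tilde X_v)_{.R}$. We have $\eta=F_{Uv}-F_{UU}\lambda_{Uv}$. Wherever $F_{UU}$ is invertible, it follows that

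$$Y=(X_v-b^\top X_U)_{.R},\qquad b=F_{UU}^{-1}F_{Uv}. \tag{3}$$

The coefficients of $Y$ as a linear combination of $X$ are thus rational functions of $\Sigma$.

We will refute three identities using one family of test matrices. Let $p\in L$ and $q\in R$ be adjacent in $B_1$. By Condition (b), every node of $L\cup R$ belongs to such a pair. The graph $H_1$ contains the path $u\leftrightarrow q\leftrightarrow p\leftrightarrow v$. Let $\Sigma^{pq}$ have unit diagonal, the entry $t=1/3$ on these three edges, and zeros elsewhere. Then $\Sigma^{pq}\in\mathcal M(H_1)$. At this matrix $F_{UU}=I$, Formula (3) gives $Y=X_v$, and

$$X_{q.L}=X_q-tX_p,\qquad X_{p.R}=X_p-tX_q,\qquad X_{u.L}=X_u .$$

(i) *There is no edge $q\to z$ with $q\in R$ and $z\in U$.* Suppose there is. As a linear combination of errors, $X_z$ is affine in $\lambda_{qz}$ with slope $X_q$, while $\tilde X_v$, $X_L$ and $X_R$ do not depend on $\lambda_{qz}$. Differentiating $\eta_z\equiv0$ gives $\mathrm{cov}(X_{q.L},Y)\equiv0$. By (3), this is a rational identity in $\Sigma$, so it transfers to $\mathcal M(H_1)$. At $\Sigma^{pq}$ its left side equals $-t^2$, a contradiction.

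(ii) *There is no edge $p\to v$ with $p\in L$.* Suppose there is. Differentiating $h\equiv0$ and $\eta\equiv0$ with respect to $\lambda_{pv}$ gives $f(\tilde X_u,X_p)\equiv0$ and $f(X_z,X_p)\equiv0$ for all $z\in U$. By linearity $f(X_u,X_p)\equiv0$. At $\Sigma^{pq}$ this function equals $-t^2$, a contradiction.

(iii) *There is no edge $p\leftrightarrow z$ with $p\in L$ and $z\in U$.* By (i) and (ii),

$$X_{z.L}=\epsilon_z-\Omega_{zL}\Omega_{LL}^{-1}\epsilon_L,\qquad Y=\epsilon_v-\Omega_{vR}\Omega_{RR}^{-1}\epsilon_R .$$

Therefore

$$\eta_z=\mathrm{cov}(\epsilon_z,Y)-\Omega_{zL}\Omega_{LL}^{-1}\mathrm{cov}(\epsilon_L,Y),$$

and $\Omega_{zL}$ enters only where it is displayed. If $p\leftrightarrow z$, differentiating with respect to $\omega_{zp}$ gives

$$\{\Omega_{LL}^{-1}\mathrm{cov}(\epsilon_L,Y)\}_p\equiv0 . \tag{4}$$

By the hypothesis of the lemma, $\epsilon_x=X_{x.\mathrm{pa}(x)}$ for every $x\in L$. Substituting this and (3) turns (4) into a rational identity in $\Sigma$. The $L\times L$ block of $\Sigma^{pq}$ is the identity, so there these residuals equal $X_L$. The left side of (4) thus equals $t$ at $\Sigma^{pq}$, a contradiction.

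Statements (i) and (iii) say that $j$ has type $L$.

Finally, interchanging $L$ with $R$ and $u$ with $v$ exchanges $\xi$ with $\eta$ and preserves the family of test matrices. Hence $\xi\equiv0$ implies type $R$. ∎

## Appendix C. Proofs for Section 4

### C.1 Proof of Theorem 4.2

We first verify that Example 4.1 is an exchange system. For $j\ge1$, the strict predecessors of a node in $W_j$ are the earlier layers and $q_1,\dots,q_j$. The strict predecessors of $d$ are $l$ and $r$. All other nodes of $N$ are minimal. Thus $\preceq$ is a partial order and $L_j,R_j$ are lower sets.

For Condition (a), there are three cases.

- The non-neighbours of a clique node are the triangle and some of the $c_i$.
- The non-neighbours of a triangle node are the clique and some of the $c_i$.
- The non-neighbours of $c_j$ are $W_0,\dots,W_{j-1}$ and some minimal nodes.

Each of these is a lower set. For Condition (b), $l$ is adjacent to $r$, and $q_j$ is adjacent to all of the non-empty set $L_j\setminus\{l\}$. Conditions (c) and (d) can be read off the definition. For Condition (e), the non-minimal nodes are those of $W_1,\dots,W_k$ together with $d$, and $d$ lies in every $U_j$.

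We now choose the separating list. Let $\beta=\lceil\log_2n\rceil$ and give the nodes of each layer distinct labels in $\{0,1\}^\beta$. The list contains:

- the principal upper set of each of the $4k+3$ main nodes outside the layers;
- for each layer, coordinate and binary value, the upper set generated by the nodes of that layer whose label has that value in that coordinate.

To see that the list is separating, let $x\not\preceq y$. If $x$ is outside the layers, we use its principal upper set. Suppose that $x$ lies in a layer. All nodes of this layer have the same strict successors, and $y$ is not one of them. If $y$ lies in the same layer, we use a coordinate in which the two labels differ. Otherwise any listed set of this layer that contains $x$ will do.

Take $k=\lceil(n/\log n)^{1/2}\rceil$. The completions then have

$$3(4k+3)+4(k+1)\beta=O\{(n\log n)^{1/2}\}$$

nodes outside the layers. We distribute the remaining nodes as evenly as possible among the layers. For large $n$ all layers are non-empty, and each has $O\{(n\log n)^{1/2}\}$ nodes.

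Let $P$ be the set of pairs whose nodes lie in two different layers. Any other pair lies within one layer or contains a node outside the layers. There are $O\{n^{3/2}(\log n)^{1/2}\}$ such pairs.

By Theorem 3.4, $G_1$ and $G_2$ are equivalent. By Theorem 3.5, every equivalent graph $K$ has $N$ as an ancestral set and induces $B_1$ or $B_2$ on it. If it induces $B_1$, it is of the first kind. Suppose that it induces $B_2$. The layer nodes have no children in $B_2$, and a directed path of $K$ that ends in $N$ stays in $N$. Hence $K$ is of the second kind.

Graphs of different kinds differ on every pair in $P$, and a sequence from $G_1$ to $G_2$ must change kind at some step. ∎

### C.2 Proof of Theorem 4.5

In Example 4.4 the only strict order relations on $N$ are $l_i\prec d_i$ and $r_i\prec d_i$. A node that is distinct from and not adjacent to $d_i$ is also distinct from and not adjacent to $l_i$ and $r_i$. This gives Condition (a). Conditions (b)–(d) are immediate. Condition (e) holds because $L_j\cup R_j$ consists of minimal nodes and $d_{j-1}\in U_{j-1}\cap U_j$.

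There are $6k+3$ main nodes. Using their principal upper sets as the separating list gives $18k+9$ nodes in total.

Assign to each main node its subscript, and to $s_T$ and $s_T'$ the subscript of the node that generates $T$. At most $18$ nodes share a subscript. The predecessors of a main node with subscript $j$ have subscript $j-1$ or $j$, and adjacent nodes of $N$ have subscripts differing by at most one. Adjacent nodes of the completions therefore have subscripts differing by at most two, so all degrees are at most $90$.

Finally, $\delta(B_1,B_2)=2(k+1)>n/9$. The result follows from Theorems 3.4 and 3.5. ∎

### C.3 Proof of Theorem 4.6

Let $T$ be the principal upper set of $l$, and obtain $G^*$ from $G_2$ by deleting $s_T\leftrightarrow d$. The only ancestors of $d$ in $G_2$ are $d$ and $r$, and $r\notin T$. In $G^*$, the main nodes correlated with $s_T$ are therefore exactly those in $T\setminus\{d\}$.

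Let $K$ be equivalent to $G^*$. In Section C.1 the set $T$ was used only to separate $l$ from nodes outside $T$, and $T\setminus\{d\}$ does this as well. Lemma B.1 thus applies to $K$. Since $G^*[V_0]=H_2$, taking ancestral margins shows that $K[V_0]$ is equivalent to $H_1$. By Lemma B.2, $K$ induces $B_1$ or $B_2$ on the ancestral set $N$.

The node $s_T$ is correlated with $l$ but not with $d$, so $K$ cannot contain $l\to d$. Every graph equivalent to $G^*$ is therefore of the second kind.

The ideal $\mathcal I(G)$ is prime for every mixed graph $G$, because $\mathcal M(G)$ is the image of an open subset of a vector space under a rational map. Bow-free acyclic graphs are generically identifiable (Brito and Pearl, 2002), so the dimension of such a model is its number of nodes plus its number of edges. The varieties of $\mathcal I(G_1)=\mathcal I(G_2)$ and $\mathcal I(G^*)$ thus differ in dimension by one, and no prime ideal lies strictly between these two ideals.

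Each $K_i$ in the sequence is consequently equivalent to $G_1$ or to $G^*$, and so is of the first or the second kind. The graph $K_0$ is of the first kind and $K_m$ is of the second. At a step where the kind changes, the distance is at least $|P|$. ∎
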